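\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Image}{\mathrm{Im}}
\newcommand{\depth}{\mathrm{depth}}
\DeclareMathOperator{\LCA}{LCA}

\title{Slicing a Product: A Short Proof that the\\ Interleaving Distance for Merge Trees Is Intrinsic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A merge tree records how the components of the sublevel sets of a function appear and join.
Gasparovic, Munch, Oudot, Turner, Wang and Wang showed that the interleaving distance between two finite merge trees is the least labeled interleaving distance over all labelings, and deduced that it is intrinsic.
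We give a short, self-contained proof.
We regard a labeling as a finite subset of the product of the two trees, and cut the region above it into slices.
Each slice is a merge tree, the outermost slices are the given trees, and any two slices are interleaved by raising one coordinate.
This one construction supplies both the interleaving and the geodesic.
The proof also yields the equivalence of the two usual definitions of the distance, and lowers the number of labels by one.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Measured and simulated data often take the form of a scalar function, such as elevation on a terrain or density in a volume.
The merge tree of such a function summarizes the connectivity of its sublevel sets, and two functions can be compared through the interleaving distance $d_I$ between their trees~\cite{MBW}.
To interpolate or average these summaries, one would like $d_I$ to be \emph{intrinsic}, so that distances are measured by lengths of paths.

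Gasparovic et al.~\cite{GMOTWW} established this by way of labeled merge trees, whose distance $d_I^L$ is the $\ell^\infty$ distance between two matrices~\cite{MS}.
Their main theorem says that $d_I$ is the infimum of $d_I^L$ over labelings with at most $|L|+|L'|$ labels, where $L$ and $L'$ are the leaf sets.
Its corollaries say that the infimum is attained and that $d_I$ is intrinsic (Theorem~4.1 and Corollaries~4.4 and~4.5 of the arXiv version).
We reprove all three statements.

\paragraph{Related work}
The original definition of $d_I$ uses a pair of maps~\cite{MBW}.
Touli and Wang~\cite{TW} showed that a single \emph{good map} suffices, and this is the definition adopted in~\cite{GMOTWW}.
The proof in~\cite{GMOTWW} converts good maps to labelings and back.
It then interpolates matrices linearly, and returns to trees through a bijection with ultra matrices and a stability lemma for single linkage.
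Beers and Grindstaff~\cite{BG} obtain geodesics with at most $|L|+|L'|$ leaves and prove attainment by compactness.
Touli, Hotz and Masood~\cite{THM} build a midpoint by surgery on one of the trees.

The closest work, and the simplest earlier route that we know, is that of Pineda Montoya et al.~\cite{PGPR}, who determine how many leaves a geodesic needs.
They obtain an optimal pair of maps from a finite formula for $d_I$, and pair each leaf with its image to get two matrices $A,B$.
They then follow the \emph{max path} $\max\{A-t,\,B-\delta+t\}$.
Each matrix on this path is turned into a tree by gluing rays, and a further lemma bounds the interleaving distance between such trees by the distance between their matrices.
The max path is a tropical line segment, and it is well known that such segments preserve ultrametrics~\cite{LSTY}.

The idea of interpolating along parallel diagonal slices of a two-parameter object comes from the interpolation lemma for persistence modules~\cite{CCGGO,CSGO}.
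It has categorical forms that use Kan extensions~\cite{BSN} and pullbacks~\cite{Sco}.

\paragraph{Our contributions}
We prove the theorem and its corollaries together, by closing one cycle of inequalities:
\begin{equation}
\label{eq:cycle}
\hat d_I \;\le\; \min_{\pi,\pi'} d_I^L \;\le\; d_I \;\le\; \hat d_I .
\end{equation}
Here $\hat d_I$ is the intrinsic metric induced by $d_I$, so the last inequality holds by definition.
The first comes from slicing a subset of $T\times T'$ (Proposition~\ref{prop:slices}).
The second comes from the labeling of~\cite{GMOTWW}, slightly adjusted and checked directly (Lemma~\ref{lem:labeling}).
The proofs use no result from the literature.

The path we obtain is the max path of~\cite{PGPR} for our labeling; the contribution is the shorter argument.
Because the intermediate trees lie inside $T\times T'$, the maps between them are $(x,y)\mapsto(x^r,y)$ and $(x,y)\mapsto(x,y^r)$, where $x^r$ denotes the point $r$ units above $x$.
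These maps involve no choices, and the interleaving identities are immediate.
We therefore need no correspondence between trees and ultra matrices, no separate lemma turning a matrix bound into an interleaving, and no formula for $d_I$.
The theorem of Touli and Wang, which is needed to transfer the argument of~\cite{PGPR} to good maps, becomes a by-product.

Section~\ref{sec:background} fixes the definitions.
Section~\ref{sec:labeled} constructs the slices, and Section~\ref{sec:unlabeled} proves the main theorem and its corollaries.
Section~\ref{sec:discussion} contains some closing remarks.

\section{Background}
\label{sec:background}

Our definitions are those of~\cite{GMOTWW}. We write $[n]=\{1,\dots,n\}$.

\subsection{Labeled Merge Trees}

\begin{definition}
A \textbf{merge tree} $(T,f)$ is a finite rooted tree with heights $f:V(T)\to\R\cup\{\infty\}$, subject to three conditions.
The root has degree one and is the only vertex of infinite height; the two ends of an edge have different heights; and each vertex other than the root has exactly one higher neighbor.
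Trees that differ by subdivision of edges are identified, and $\MT$ denotes the set of merge trees.
\end{definition}

From now on $T$ stands for the geometric realization, with the root deleted and the edges parametrized by height.
The sets $\{f\le c\}$ are compact, and two merge trees are the same if there is a height-preserving homeomorphism between them.

From each point $x$ there is exactly one ascending path to infinity, the \emph{ray} of $x$.
Its points $z$ are the \emph{ancestors} of $x$, written $x\preceq z$.
We denote the ancestor at height $h\ge f(x)$ by $x[h]$, and put $x^r=x[f(x)+r]$ for $r\ge0$.
The \emph{leaves} are the minimal points for $\preceq$, and their rays cover $T$.
The largest height difference between $x$ and a point $z\preceq x$ is $\depth(x)$.
The lowest common ancestor satisfies
\begin{equation}
\label{eq:lca}
x_1[h]\text{ and }x_2[h]\text{ are defined and equal}
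\quad\Longleftrightarrow\quad h\ge f(\LCA(x_1,x_2)).
\end{equation}

\begin{definition}
A \textbf{labeled merge tree} $(T,f,\pi)$ is a merge tree with a map $\pi:[n]\to T$ whose image contains every leaf.
Its \textbf{induced matrix} has entries $\MM(T,f,\pi)_{ij}=f(\LCA(\pi(i),\pi(j)))$.
\end{definition}

The map $\pi$ need not be injective. Since edges may be subdivided, a label may sit at any point.

\subsection{Metrics on Merge Trees}

\paragraph{Interleaving distance}
For $\delta\ge0$, a \emph{$\delta$-shift} from $(T,f)$ to $(T',f')$ is a continuous map $\alpha$ with $f'\circ\alpha=f+\delta$.
It sends an ascending path to an ascending path, so
\begin{equation}
\label{eq:shift}
\alpha(x[h])=\alpha(x)[h+\delta]\qquad\text{for all } h\ge f(x).
\end{equation}
In particular, $\alpha$ preserves $\preceq$.

\begin{definition}
\label{def:good}
A map $\alpha:T\to T'$ is \textbf{$\delta$-good} if
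\begin{itemize}\itemsep0pt
\item[(i)] it is a $\delta$-shift;
\item[(ii)] $f(\LCA(\alpha^{-1}(y)))\le f(u)+2\delta$ whenever $\alpha(u)=y$; and
\item[(iii)] $\depth(y)\le2\delta$ whenever $y\notin\Image(\alpha)$.
\end{itemize}
The \textbf{interleaving distance} $d_I(T,T')$ is the infimum of the $\delta$ for which such a map exists.
\end{definition}

The original definition~\cite{MBW} asks instead for a \emph{$\delta$-interleaving}: a pair of $\delta$-shifts $\alpha:T\to T'$ and $\beta:T'\to T$ with $\beta(\alpha(x))=x^{2\delta}$ and $\alpha(\beta(y))=y^{2\delta}$ for all $x,y$.
We use only the easy half of the comparison.

\begin{lem}
\label{lem:easy}
Both maps of a $\delta$-interleaving are $\delta$-good.
\end{lem}
\begin{proof}
By symmetry it suffices to treat $\alpha$.
Every $u\in\alpha^{-1}(y)$ has $u^{2\delta}=\beta(y)$, which gives (ii).
If $\depth(y)>2\delta$, then $y=z^{2\delta}=\alpha(\beta(z))$ for some $z$, which gives (iii).
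\end{proof}

\paragraph{Labeled interleaving distance}
For two trees labeled by the same set $[n]$, put
\[
d_I^L((T,f,\pi),(T',f',\pi'))=\max_{i,j}\,\bigl|\MM(T,f,\pi)_{ij}-\MM(T',f',\pi')_{ij}\bigr| .
\]
When the trees are fixed, we call $(\pi,\pi')$ a \emph{labeling} and this number its \emph{cost}.
Equivalently, a labeling is a finite list of pairs $(\pi(i),\pi'(i))\in T\times T'$ in which every leaf of either tree occurs.

\subsection{Intrinsic Metrics}

The \emph{length} of a continuous path $\gamma$ with respect to $d$ is the supremum of $\sum_k d(\gamma(t_k),\gamma(t_{k+1}))$ over all partitions of its parameter interval.
The \emph{intrinsic metric} $\hat d$ is the infimum of the lengths of paths between two given points.
The partition with a single interval shows that $d\le\hat d$.
A path whose length equals the distance between its ends is a \emph{geodesic}, and $d$ is \emph{strictly intrinsic} if every pair of points is joined by one.

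\section{Geodesics for Labeled Merge Trees}
\label{sec:labeled}

In this section we turn a labeling into a path.
Fix a labeling $(\pi,\pi')$ of $T$ and $T'$, with $n$ labels, induced matrices $M$ and $M'$, and cost at most $\delta$.
The region above the labels is
\[
U=\{(x,y)\in T\times T' \mid \pi(i)\preceq x\text{ and }\pi'(i)\preceq y\text{ for some }i\in[n]\}.
\]
We define a height function on $U$, and a slice of $U$ for each $t\in[0,\delta]$, by
\[
g(x,y)=\tfrac12\bigl(f(x)+f'(y)-\delta\bigr),
\qquad
T_t=\{(x,y)\in U\mid f(x)-f'(y)=2t-\delta\}.
\]
Thus a point $(x,y)\in T_t$ of height $h$ has $f(x)=h+t$ and $f'(y)=h+\delta-t$.

\begin{prop}[Slices]
\label{prop:slices}
The slices have the following properties.
\begin{itemize}\itemsep0pt
\item[(a)] Each $(T_t,g)$ is a merge tree with at most $n$ leaves.
\item[(b)] The slices $T_0$ and $T_\delta$ are the merge trees $T$ and $T'$.
\item[(c)] For $s\le t$, the slices $T_s$ and $T_t$ are $(t-s)$-interleaved.
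\end{itemize}
In particular, $T$ and $T'$ are $\delta$-interleaved and are joined by a path of $d_I$-length at most $\delta$.
\end{prop}

\begin{proof}
(a) The slice $T_t$ is the union of the $n$ closed rays
\[
\rho_i(h)=\bigl(\pi(i)[h+t],\ \pi'(i)[h+\delta-t]\bigr),
\]
each parametrized by its height $h$.
By~\eqref{eq:lca}, the points $\rho_i(h)$ and $\rho_j(h)$ are defined and equal exactly when
\begin{equation}
\label{eq:meet}
h\ \ge\ \max\{M_{ij}-t,\ M'_{ij}-\delta+t\}.
\end{equation}
Add the rays one at a time.
Each new ray meets the union of its predecessors in a closed terminal subray, so it contributes at most one edge, hanging down from that union.
Hence $T_t$ is a merge tree, each leaf is the lowest point of some $\rho_i$, and $(x,y)^r=(x^r,y^r)$.

(b) For $t=0$, condition~\eqref{eq:meet} reads $h\ge M_{ij}$, because $M'_{ij}\le M_{ij}+\delta$.
So $\rho_i(h)$ and $\rho_j(h)$ are defined and equal exactly when their first coordinates $\pi(i)[h]$ and $\pi(j)[h]$ are.
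Every point of $T$ has the form $\pi(i)[h]$, so the first projection is a height-preserving bijection $T_0\to T$.
It is a homeomorphism, since it is continuous and sublevel sets are compact.
In the same way, the second projection identifies $T_\delta$ with $T'$.

(c) Let $\varepsilon=t-s$.
Raising one coordinate by $2\varepsilon$ keeps a point in $U$, adds $\varepsilon$ to $g$, and changes $f(x)-f'(y)$ by $\pm2\varepsilon$.
Therefore
\[
T_s\to T_t,\quad (x,y)\mapsto(x^{2\varepsilon},y)
\qquad\text{and}\qquad
T_t\to T_s,\quad (x,y)\mapsto(x,y^{2\varepsilon})
\]
are $\varepsilon$-shifts. Both composites send $(x,y)$ to $(x^{2\varepsilon},y^{2\varepsilon})=(x,y)^{2\varepsilon}$.

By (c) and Lemma~\ref{lem:easy}, $d_I(T_s,T_t)\le|t-s|$. The last assertion follows.
\end{proof}

The slices also give the labeled result of~\cite{GMOTWW}, although we will not need it later.

\begin{cor}[Labeled geodesics]
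\label{cor:labeled}
The distance $d_I^L$ is strictly intrinsic.
\end{cor}
\begin{proof}
Let $\delta$ equal the cost, and place label $i$ at the lowest point of $\rho_i$.
Under the identifications in (b), this gives $\pi$ at $t=0$ and $\pi'$ at $t=\delta$.
The entries of the induced matrix of $T_t$ are the right-hand sides of~\eqref{eq:meet}, which are $1$-Lipschitz in $t$.
\end{proof}

\section{Interleaving Distances for Unlabeled Merge Trees}
\label{sec:unlabeled}

We can now state the main theorem, with attainment included.

\begin{thm}
\label{thm:main}
For merge trees $(T,f)$ and $(T',f')$ with leaf sets $L$ and $L'$,
\[
d_I(T,T')=\min_{\pi,\pi'}\ d_I^L((T,f,\pi),(T',f',\pi')).
\]
The minimum is over all labelings, and it is attained by one with at most $|L|+|L'|$ labels.
\end{thm}

Before the proof, we build a labeling from a $\delta$-good map $\alpha$.
By~\eqref{eq:shift}, $\Image(\alpha)$ is the union of the finitely many rays of the points $\alpha(v)$, $v\in L$.
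It therefore contains all ancestors of its points, and each $y\in T'$ has a lowest ancestor $\bar y$ in it.
Applying (iii) to the points on the way from $y$ up to $\bar y$ gives
\begin{equation}
\label{eq:bar}
f'(\bar y)\le f'(y)+2\delta .
\end{equation}
Fix one preimage $\sigma(z)\in\alpha^{-1}(z)$ for each $z\in\Image(\alpha)$, and take the following pairs.
\begin{description}\itemsep0pt
\item[(P-1)] The pair $(v,\alpha(v))$ for each $v\in L$.
\item[(P-2)] The pair $(\sigma(\bar w),w)$ for each $w\in L'$.
\end{description}
Every pair $(x,y)$ in this list satisfies $\alpha(x)=\bar y$, and it satisfies $x=\sigma(\bar y)$ if $y\notin\Image(\alpha)$.

\begin{lem}
\label{lem:labeling}
This labeling has cost at most $\delta$.
\end{lem}
\begin{proof}
Take two of the pairs, $(x_1,y_1)$ and $(x_2,y_2)$, possibly equal.
Put $x=\LCA(x_1,x_2)$ and $y=\LCA(y_1,y_2)$.
For $k=1,2$ we have $y_k\preceq\alpha(x_k)\preceq\alpha(x)$, so $f'(y)\le f(x)+\delta$.
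It remains to show that $f(x)\le f'(y)+\delta$.

If $y\in\Image(\alpha)$, then $\alpha(x_k)=\bar y_k\preceq y$.
By~\eqref{eq:shift}, both points $x_k[f'(y)-\delta]$ map to $y$.
By (ii), they have a common ancestor of height at most $f'(y)+\delta$, and this ancestor lies above $x$.

If $y\notin\Image(\alpha)$, then $y_1,y_2\notin\Image(\alpha)$ and $\bar y_1=\bar y_2=\bar y$.
Hence $x_1=x_2=\sigma(\bar y)$, and~\eqref{eq:bar} gives $f(x)=f'(\bar y)-\delta\le f'(y)+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the labelings that list one pair $(v,y_v)$ for each $v\in L$ and one pair $(x_w,w)$ for each $w\in L'$.
They form the space $(T')^L\times T^{L'}$.
The cost is continuous on this space, because $2f(\LCA(x_1,x_2))$ equals $f(x_1)+f(x_2)$ plus the length of the arc from $x_1$ to $x_2$, and likewise in $T'$.
Its sublevel sets are compact, because a bound on the cost bounds the heights of all $y_v$ and $x_w$ through the diagonal entries.
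So the cost has a minimum $\delta_*$ on this space.

Lemma~\ref{lem:labeling} gives $\delta_*\le d_I(T,T')$.
Proposition~\ref{prop:slices} shows that every labeling, of any size, has cost at least $\hat d_I(T,T')$.
Thus
\[
\hat d_I(T,T')\le\delta_*\le d_I(T,T')\le\hat d_I(T,T').
\]
All these numbers are therefore equal, and no labeling costs less than $\delta_*$.
\end{proof}

\begin{cor}
\label{cor:attained}
A $\delta$-good map $T\to T'$ exists if and only if a $\delta$-interleaving does, and both exist for $\delta=d_I(T,T')$.
\end{cor}
\begin{proof}
A $\delta$-good map gives a labeling of cost at most $\delta$ (Lemma~\ref{lem:labeling}).
Such a labeling gives a $\delta$-interleaving (Proposition~\ref{prop:slices}), which gives a $\delta$-good map (Lemma~\ref{lem:easy}).
For $\delta=d_I(T,T')$, Theorem~\ref{thm:main} provides the labeling.
\end{proof}

\begin{cor}
\label{cor:intrinsic}
On $\MT$, the distance $d_I$ is strictly intrinsic. In particular, $d_I=\hat d_I$.
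\end{cor}
\begin{proof}
By Proposition~\ref{prop:slices}, the slices of an optimal labeling form a path from $T$ to $T'$ of length at most $d_I(T,T')$.
\end{proof}

This completes the proof of the results of~\cite{GMOTWW} stated in the introduction.
The same labeling also recovers the upper bound in~\cite[Theorem~B]{PGPR}.

\begin{cor}
\label{cor:fewer}
Let $\alpha$ be $\delta$-good for $\delta=d_I(T,T')$, and let $\omega\ge1$ be the number of minimal points of $\Image(\alpha)$.
Then there is an optimal labeling with $|L|+|L'|-\omega$ labels, and a geodesic whose trees have at most that many leaves.
\end{cor}
\begin{proof}
Let $z$ be a minimal point of $\Image(\alpha)$. Then $\sigma(z)$ is a leaf, by~\eqref{eq:shift}.
Any leaf $w\preceq z$ has $\bar w=z$, so $\sigma(z)$ already occurs in (P-2), and its pair in (P-1) can be deleted.
These $\omega$ deletions do not increase the cost. Now apply Proposition~\ref{prop:slices}.
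\end{proof}

\section{Concluding Remarks and Discussion}
\label{sec:discussion}

The labeling (P-1), (P-2) is a variant of the one in~\cite{GMOTWW}.
The important change is that leaves $w$ with the same $\bar w$ share one preimage, as in the constructions of~\cite{TW,THM}.
The arXiv version of~\cite{GMOTWW} allows an arbitrary preimage for each leaf, and this is too permissive.
For example, let $T$ have two leaves at height $0$ that merge at height $2$, and let $T'$ have two leaves at height $-1$ that merge at height $0$.
The unique $1$-shift $T\to T'$ is $1$-good, yet pairing the two leaves of $T'$ with different leaves of $T$ costs at least $2$.

A reader who takes the two-map definition of $d_I$ can shorten the proof further.
The pairs $(v,\alpha(v))$ and $(\beta(w),w)$ used in~\cite{PGPR} satisfy both $y\preceq\alpha(x)$ and $x\preceq\beta(y)$.
The first paragraph of the proof of Lemma~\ref{lem:labeling} then applies in both directions, and the two cases disappear.

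The count $|L|+|L'|-1$ given by Corollary~\ref{cor:fewer} cannot be lowered in general.
Indeed, \cite[Theorem~B]{PGPR} provides, for any prescribed numbers of leaves, two trees such that every geodesic between them contains a tree with at least $|L|+|L'|-1$ leaves.
By Proposition~\ref{prop:slices}(a), every optimal labeling of these trees has at least that many labels.

Finally, our proof finds an optimal labeling by compactness, so it does not replace the explicit formulas of~\cite{PGPR} or the algorithms of~\cite{TW}.
It also relies on each point having a unique way up, and so does not apply as it stands to contour trees or Reeb graphs.

\end{document}
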